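\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\calU}{{\mathcal{U}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bM}{\mathbf{M}}

\title{Weak encounters and chaos in the two body problem on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Bolotin's theorem on chaotic motions of two bodies on a sphere,
and extend it to arbitrary mass ratios.
If the interaction has strength $\eps$ and the bodies pass each other at distances of order $\sqrt\eps$,
a rescaled return map converges as $\eps\to0$ to the H\'enon--Devaney map
$(\xi,\eta)\mapsto(\eta,2\eta-\xi-1/\eta)$, which has a horseshoe.
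Neither regularization of collisions nor a shadowing theorem for collision chains is needed.
\end{abstract}

\section{Introduction}

On a sphere the motion of the center of mass cannot be separated, so already two gravitating bodies
can move in a complicated way. This is visible in the Poincar\'e sections computed by
Borisov, Mamaev and Kilin \cite{BMK}. Additional meromorphic integrals were excluded
in \cite{Ziglin,MP} for the restricted problem and in \cite{Shch} for the full one.

Bolotin \cite{Bol} proved that chaotic invariant sets exist when the mass ratio and the
strength $\eps$ of the interaction are small. His trajectories follow chains of collision orbits
and turn sharply at distances of order $\eps$ from the singularities.
They are obtained for the restricted problem from the shadowing theorem of Bolotin and MacKay \cite{BM}.
That theorem requires regularization of collisions, an analysis of the passage near the resulting
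hyperbolic equilibrium, and a variational gluing argument. To pass to the full problem uniformly in $\eps$,
one then has to return to its proof. Regularization is also the basis of other constructions
of near-collision orbits, see e.g.\ \cite{FNS,Bol:bill,GLS}.

In this paper we keep the bodies at distances at least of order $\sqrt\eps$.
Then an encounter changes the velocities only by $O(\sqrt\eps)$, and to leading order the change
is the integral of the force along a straight line. Before the next encounter this change produces a displacement
of order $\sqrt\eps$, comparable to the distance of passage. Thus after rescaling the small parameter disappears,
and we are left with one explicit map of the plane. The argument applies directly to the full problem.
From hyperbolic dynamics it uses two textbook facts: the cone criterion and the persistence of hyperbolic sets.

The ingredients have well known sources. Our coordinates come from Jacobi's elimination of the node
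(see \cite{AKN}), and integrating the force along a line is the impulse approximation of scattering theory.
The limit map was found by H\'enon in his study of generating orbits of the restricted three body problem,
where the same square root scale occurs (see \cite{Henon}). Its symbolic dynamics was described by Devaney \cite{Dev}.
The resonant collision orbit near which we work is, for the restricted problem, one of those used in \cite{Bol}.
What we add is a proof that the return map near this orbit converges to H\'enon's map.

\section{Main result}

Let $\bq_1,\bq_2$ be points of the unit sphere $S^2\subset\R^3$ with masses $m_1,m_2$ and momenta $\bp_i\perp\bq_i$,
and let $\rho$ be the spherical distance between them. The energy and the angular momentum are
$$
H=\frac{|\bp_1|^2}{2m_1}+\frac{|\bp_2|^2}{2m_2}-k\cot\rho,\qquad
\bM=\bq_1\times\bp_1+\bq_2\times\bp_2,
$$
where $k>0$. A level $\{H=h,\ \bM=\bM_0\}$ with $M_0=|\bM_0|>0$ is invariant under rotations about $\bM_0$,
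and we consider the flow on the quotient. As in \cite{Bol}, the level is said to contain a {\it chaotic invariant set}
if a Poincar\'e map of this flow has a compact hyperbolic invariant set on which it is conjugate
to a topological Markov chain with positive entropy.

The problem has three dimensionless parameters:
$$
\sigma=\frac{m_2}{m_1},\qquad \eps=\frac{m_1^2k}{m_2M_0^2},\qquad
E=\frac{m_1^2}{m_2M_0^2}\left(h-\frac{M_0^2}{2m_1}\right).
$$
Let
$$
\Pi=\left\{(\sigma,E):\ \sigma\ge0,\ E>-\frac1{2(1+\sigma)}\right\}.
$$
For $\sigma>0$ the last inequality means that $h>M_0^2/(2(m_1+m_2))$.

\begin{thm}
\label{thm:2body}
For every compact set $K\subset\Pi$ there is $\eps_0>0$ such that for $(\sigma,E)\in K$, $\sigma>0$,
and $0<\eps<\eps_0$, the level $\{H=h,\ \bM=\bM_0\}$ contains a chaotic invariant set.
On each of its trajectories the bodies infinitely often approach each other to a distance of order $\sqrt\eps$,
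and they never collide.
\end{thm}

Given $-1/2<a<b$, choose $\sigma_0>0$ with $a>-1/(2(1+\sigma_0))$ and take $K=[0,\sigma_0]\times[a,b]$.
We get a chaotic set whenever
$$
0<\sigma<\sigma_0,\qquad 0<\eps<\eps_0,\qquad a<E<b,
$$
with no relation between $\sigma$ and $\eps$. This is Theorem 1 of \cite{Bol}.\footnote{The energy in that theorem is the value
of the reduced Hamiltonian of \cite[Section 6]{Bol}, which omits the constant $M_0^2/(2m_1)$.
We have written this constant explicitly in the definition of $E$. If it were not subtracted, the hypotheses would confine
the bodies to $\rho=O(\sigma\eps)$, which excludes the trajectories constructed in \cite{Bol}.}
If $a\ge0$, then $\sigma_0$ is arbitrary, so for example equal masses are allowed.

Our invariant set is different from that of \cite{Bol}. Its trajectories stay near one resonance,
while those described in \cite[Theorem 4]{Bol} jump between several.

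\section{Reduced 2 body problem}
\label{sec:red}

Choose the units of mass and time so that $m_2=1$ and $M_0=m_1=1/\sigma$. Then $k=\eps$ and $E=h-1/(2\sigma)$.

We work in the part of $\{\bM=\bM_0\}$ where the vectors $\bM_i=\bq_i\times\bp_i$ are linearly independent.
Let $\ba$ be the unit vector in the direction of $\bM_1\times\bM_2$, and set $G_i=|\bM_i|=|\bp_i|$, $\bj_i=\bM_i\times\ba/G_i$.
Define angles $\phi_i$ mod $2\pi$ by
$$
\bq_i=\ba\cos\phi_i+\bj_i\sin\phi_i,\qquad \bp_i=G_i(\bj_i\cos\phi_i-\ba\sin\phi_i).
$$
The triangle $\bM_1+\bM_2=\bM_0$ is determined by $G_1,G_2$ up to a rotation about $\bM_0$.
Hence $G_i,\phi_i$ are coordinates on the quotient. They are canonical, because
$$
\sum\langle\bp_i,d\bq_i\rangle=\sum G_i\big(d\phi_i+\langle\bj_i,d\ba\rangle\big)
=\sum G_i\,d\phi_i+\langle\bM_0\times\ba,d\ba\rangle,
$$
and the last term is a 1-form on the circle $\ba\perp\bM_0$, so it is closed.

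Put $I_1=G_1-1/\sigma$ and $I_2=G_2$. After subtracting $1/(2\sigma)$, the Hamiltonian becomes
\begin{equation}
\label{eq:H}
H_0(I)-\eps V(I,\phi),\qquad H_0=I_1+\frac{\sigma I_1^2+I_2^2}{2},\qquad V=\cot\rho,
\end{equation}
and we study its level $E$. Here
\begin{equation}
\label{eq:rho}
\cos\rho=\cos\phi_1\cos\phi_2+c\sin\phi_1\sin\phi_2,
\end{equation}
where $c$ is the cosine of the angle between $\bM_1$ and $\bM_2$:
$$
c(I)=\frac{M_0^2-G_1^2-G_2^2}{2G_1G_2}=-\frac{2I_1+\sigma(I_1^2+I_2^2)}{2(1+\sigma I_1)I_2}.
$$
The frequencies of $H_0$ are $\omega_1=1+\sigma I_1$ and $\omega_2=I_2$.
The coordinates $I$ range over the set where $\omega_1,\omega_2>0$ and $|c|<1$; we call such $I$ {\it admissible}.
By (\ref{eq:rho}), the potential is singular exactly for $\phi\in\pi\Z^2$.
The Hamiltonian (\ref{eq:H}) is smooth in $\sigma$ at $\sigma=0$, so from now on we allow this value too.

Fix a point $(\sigma,E)\in\Pi$. The level $H_0=E$ contains an admissible point.
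Indeed, let $\be$ be the unit vector along $\bM_0$. Any vector $\bM_2$ not parallel to $\be$ gives an admissible $I$,
with $I_2=|\bM_2|$ and $I_1=(|\be-\sigma\bM_2|-1)/\sigma$, or $I_1=-\langle\be,\bM_2\rangle$ if $\sigma=0$. Then
$$
H_0=\frac{1+\sigma}{2}\left|\bM_2-\frac{\be}{1+\sigma}\right|^2-\frac1{2(1+\sigma)},
$$
so $H_0=E$ is the equation of a sphere of positive radius for $\bM_2$.

The map $I\mapsto(H_0,\omega_2/\omega_1)$ has Jacobian $1+\sigma(\omega_2/\omega_1)^2>0$,
and ratios of odd integers are dense in $\R$. Hence there is an admissible $I^0$ at which
\begin{equation}
\label{eq:res}
H_0=E,\qquad \omega_2/\omega_1=\nu=n_2/n_1,
\end{equation}
where $n_1,n_2$ are coprime odd positive integers. By the implicit function theorem,
$I^0$ extends to a smooth admissible solution of (\ref{eq:res}), with the same $\nu$, for all parameters in a compact
neighborhood $N$ of the chosen point in $\Pi$.
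Below $\omega=(\omega_1,\omega_2)$ and $c_0$ denote the values of the frequencies and of $c$ at $I^0$.
All estimates will be uniform in $(\sigma,E)\in N$.

Set $\delta=\sqrt\eps$ and introduce variables $s,x\in\R$, $y\in\R^2$ by
\begin{equation}
\label{eq:scale}
\phi=(s,\nu s+\delta x),\qquad I=I^0+\delta y.
\end{equation}
Let $\tau=\pi n_1/2$. Since $n_1,n_2$ are odd, the translation of $\phi$ by $(\pi n_1,\pi n_2)$ preserves (\ref{eq:rho}).
Thus the system is $2\tau$-periodic in $s$. Since they are coprime, the segment
$\Gamma=\{(s,\nu s):|s|\le\tau\}$ contains only one singular point, the collision $\phi=0$.
We write
$$
v=v(y)=\frac{y_2-\sigma\nu y_1}{\omega_1},\qquad u=\sqrt{1-2c_0\nu+\nu^2},\qquad
\lambda=\frac2{\omega_1}\sqrt{\frac{\tau(1+\sigma\nu^2)}{u}}.
$$

On the sections $s=\pm\tau$ the energy level is given by
$$
\langle\omega,y\rangle+\delta\left(\frac{\sigma y_1^2+y_2^2}{2}-V\right)=0,
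$$
and there $V$ is smooth in $(x,y,\delta)$ up to $\delta=0$. The linear forms $\langle\omega,y\rangle$ and $v(y)$ are independent.
So for bounded $(x,y)$ and small $\delta\ge0$ this equation determines $y$ as a smooth function of $(x,v,\delta)$.
As coordinates on both sections we take
$$
\xi=\frac{x-\tau v}{\lambda},\qquad \eta=\frac{x+\tau v}{\lambda}.
$$
Up to the factor $\lambda$, they are the values of $x$ at the previous and the next encounter, as predicted by free motion.
Let $P_\delta$ be the map along trajectories from $s=-\tau$ to $s=\tau$, written in these coordinates.

\begin{thm}
\label{thm:limit}
Let $\calU$ be an open set with compact closure in $\{\eta\ne0\}$. For small $\delta>0$ the map $P_\delta$
is defined on $\calU$, and as $\delta\to0$ it converges in $C^1(\calU)$, uniformly in $(\sigma,E)\in N$, to
\begin{equation}
\label{eq:P}
P(\xi,\eta)=(\eta,\ 2\eta-\xi-1/\eta).
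\end{equation}
Along the corresponding trajectories $\dot s>0$, the variables $x,y$ are uniformly bounded,
and the minimum of $\rho$ lies between $C^{-1}\delta$ and $C\delta$ with $C$ independent of $\delta$.
\end{thm}

We first construct a horseshoe for $P$. Theorem \ref{thm:limit} is proved in section \ref{sec:proof},
and the two facts are combined in section \ref{sec:last}.

\section{The H\'enon--Devaney map}
\label{sec:map}

We need only a compact piece of the dynamics studied in \cite{Dev}, and it is easy to construct directly.
We use a contraction on a space of sequences, as is customary near an anti-integrable limit \cite{AA}.

Let $S\subset\{\pm1\}^\Z$ be the set of sequences in which no three consecutive signs are equal.
The numbers of allowed words satisfy the Fibonacci recursion, so the shift on $S$ has entropy $\ln\frac{1+\sqrt5}{2}$.

\begin{thm}
\label{thm:map}
The map (\ref{eq:P}) has a compact hyperbolic invariant set $\Lambda\subset\{1/3\le|\xi|,|\eta|\le1\}$
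on which it is conjugate to the shift on $S$.
\end{thm}

\noindent{\it Proof.}
The points $(\eta_{i-1},\eta_i)$ form an orbit of $P$ if and only if
$$
2\eta_i-1/\eta_i=\eta_{i-1}+\eta_{i+1},\qquad i\in\Z.
$$
Given $\kappa\in S$, we look for a solution $\eta_i=\kappa_iw_i$ with $w_i>0$.
Let $g:\R\to(0,\infty)$ be the inverse of the increasing function $w\mapsto 2w-1/w$. The equations become
\begin{equation}
\label{eq:fix}
w_i=g(\kappa_i\kappa_{i-1}w_{i-1}+\kappa_i\kappa_{i+1}w_{i+1}).
\end{equation}
At least one of the products $\kappa_i\kappa_{i\pm1}$ is $-1$, so for $w\in[0,1]^\Z$ the argument of $g$ lies in $[-2,1]$.
On this interval
$$
1/3<g\le1,\qquad 0<g'=(2+g^{-2})^{-1}\le1/3.
$$
Thus the right hand side of (\ref{eq:fix}) is a contraction of $[0,1]^\Z$ with constant $2/3$ in the supremum norm.
Its unique fixed point $w(\kappa)$ lies in $[1/3,1]^\Z$.
Each $w_i(\kappa)$ is a uniform limit of iterates which depend on finitely many signs, so it is continuous in $\kappa$.
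The continuous map $\kappa\mapsto(\eta_{-1},\eta_0)$ is injective, since a point determines its orbit and hence the signs.
By uniqueness of the fixed point, it conjugates the shift to $P$ on the compact image $\Lambda$.

At a point of $\Lambda$ the differential of $P$ and its inverse are
$$
(z_1,z_2)\mapsto(z_2,\mu z_2-z_1),\qquad (z_1,z_2)\mapsto(\mu z_1-z_2,z_1),\qquad \mu=2+\eta^{-2}\ge3.
$$
The first sends the cone $|z_2|\ge|z_1|$ into $|z_2|\ge2|z_1|$ and at least doubles the maximum norm of its vectors.
The second does the same with $z_1,z_2$ interchanged.
By the cone criterion \cite[Corollary 6.4.8]{KH}, a compact invariant set with such a pair of strictly invariant expanding cones is hyperbolic.
\qed

\section{Proof of Theorem \ref{thm:limit}}
\label{sec:proof}

The point of the proof is that in the variables (\ref{eq:scale}) the force is bounded by a multiple of the Poisson kernel
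$\delta/(s^2+\delta^2)$. So in the limit it acts as a single impulse at $s=0$.

\medskip

\noindent{\it The equations of motion.}
Let $\phi$ be near $\Gamma$ and $I$ near $I^0$. By (\ref{eq:rho}),
$$
\sin^2\rho=Q_c(\phi)+O(|\phi|^4),\qquad Q_c=\phi_1^2-2c\phi_1\phi_2+\phi_2^2,
$$
and $Q_c$ is positive definite. Hence $\sin^2\rho/|\phi|^2$ is a positive smooth function of $c$ and the polar coordinates
of $\phi$, up to $|\phi|=0$. It follows that
\begin{equation}
\label{eq:V}
V=Q_c^{-1/2}+f,
\end{equation}
with $f$ smooth in the same variables. Each differentiation in $\phi$ costs at most a factor $C/|\phi|$.
So with $W=Q_{c_0}^{-1/2}$ we have
\begin{equation}
\label{eq:bounds}
|\partial_I^{\,l}\partial_\phi^{\,j}V|\le\frac{C_{jl}}{|\phi|^{1+j}},\qquad
|V_\phi-\nabla W|\le\frac{C}{|\phi|}+\frac{C|I-I^0|}{|\phi|^2}.
\end{equation}

Let $r=\sqrt{s^2+\delta^2}$. Consider the region
$$
D_R=\{(s,x,y):\ |s|\le\tau,\ \ |x|+|y|\le R,\ \ |s|+|x|\ge1/R\},
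$$
where $R$ will be chosen independently of $\delta$. Constants below may depend on $R$.
In $D_R$, for $\delta\le1$, we have $\delta/R\le|s|+\delta|x|\le C|\phi|$, and so $r\le C|\phi|$.
By (\ref{eq:bounds}), $V_I=O(r^{-1})$ and $V_\phi=O(r^{-2})$.
The same bounds hold for their derivatives in $(x,y)$, because $\partial_x=\delta\partial_{\phi_2}$,
$\partial_y=\delta\partial_I$ and $\delta\le r$.

Hamilton's equations for (\ref{eq:H}) are
$$
\dot s=\omega_1+\delta\sigma y_1-\delta^2V_{I_1},\qquad
\dot x=\omega_1v(y)-\delta(V_{I_2}-\nu V_{I_1}),\qquad \dot y=\delta V_\phi.
$$
Thus $\dot s=\omega_1+O(\delta)>0$ in $D_R$. Taking $s$ as the independent variable, we get
\begin{equation}
\label{eq:ode}
x'=v(y)+O(\delta/r),\qquad y'=O(\delta/r^2),
\end{equation}
where the $O$-terms obey the same bounds after one or two differentiations in $(x,y)$.
The second inequality in (\ref{eq:bounds}) gives the leading term of the force:
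\begin{equation}
\label{eq:force}
y'=\frac{\delta}{\omega_1}\nabla W(s,\nu s+\delta x)+O(\delta/r).
\end{equation}
We will use the elementary estimates
\begin{equation}
\label{eq:int}
\int_{\R}\frac{\delta}{r^2}\,ds=\pi,\qquad
\int_{|s|\ge\sqrt\delta}\frac{\delta}{r^2}\,ds\le2\sqrt\delta,\qquad
\int_{-\tau}^{\tau}\frac{\delta}{r}\,ds=O(\delta|\ln\delta|).
\end{equation}

\medskip

\noindent{\it The passage through an encounter.}
Take initial data $(x^-,y^-)$ at $s=-\tau$, and let $X=x^-+\tau v(y^-)$.
Suppose that $|x^-|+|y^-|\le A$ and $|X|\ge1/A$, where $A$ is any fixed constant.
We compare the solution with the curve
$$
\bar y(s)=y^-+\frac1{\omega_1}\int_{-\infty}^{s/\delta}\nabla W(z,\nu z+X)\,dz,\qquad
\bar x(s)=X+s\,v(y^\pm)\quad\mbox{for}\ \pm s\ge0,
$$
where $y^+=\bar y(+\infty)$ does not depend on $\delta$. The integrand is $O((1+z^2)^{-1})$, and $\bar x(0)=X$.
So we can fix $R$ such that for $|s|\le\tau$, for all $\delta$ and all our initial data, this curve lies in $D_{R/2}$.

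We claim that, as long as the solution remains in $D_R$,
\begin{equation}
\label{eq:close}
|x(s)-\bar x(s)|+|y(s)-\bar y(s)|=O(\sqrt\delta).
\end{equation}
By (\ref{eq:int}), the terms $O(\delta/r)$ in (\ref{eq:ode}) and (\ref{eq:force}) have integrals $O(\sqrt\delta)$.
Consider three successive intervals.

\begin{itemize}
\item
For $s\le-\sqrt\delta$, both $y$ and $\bar y$ are $y^-+O(\sqrt\delta)$; for $y$ this follows from (\ref{eq:ode}) and (\ref{eq:int}).
Integrating the equation for $x$, we get (\ref{eq:close}).
\item
For $|s|\le\sqrt\delta$, both $x$ and $\bar x$ are $X+O(\sqrt\delta)$, since $x'$ is bounded.
Replacing $x$ by $X$ in (\ref{eq:force}) makes an error $O(\sqrt\delta\cdot\delta/r^2)$, whose integral is $O(\sqrt\delta)$.
After this replacement the leading term equals $\bar y'$, because $\nabla W$ is homogeneous of degree $-2$.
This gives (\ref{eq:close}).
\item
For $s\ge\sqrt\delta$, both $y$ and $\bar y$ again change only by $O(\sqrt\delta)$, so they are $y^++O(\sqrt\delta)$.
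Integrating the equation for $x$ once more, we get (\ref{eq:close}).
\end{itemize}

For small $\delta$, estimate (\ref{eq:close}) prevents the solution from leaving $D_R$ before $s=\tau$.
In particular $\rho\ge\sin\rho\ge\delta/C$ along it, while $\rho=\delta|x|=O(\delta)$ at $s=0$.
Moreover, the map $(x^-,y^-)\mapsto(x(\tau),y(\tau))$ converges uniformly to the smooth map
\begin{equation}
\label{eq:limit}
(x^-,y^-)\mapsto(x^+,y^+),\qquad x^+=X+\tau v(y^+).
\end{equation}

The first and second derivatives in $(x,y)$ of the vector field (\ref{eq:ode}) are $O(1+\delta/r^2)$,
and this function has bounded integral over $[-\tau,\tau]$.
By Gronwall's inequality for the first and second variational equations, our maps are bounded in $C^2$ uniformly in $\delta$.
Uniform convergence together with a $C^2$ bound implies $C^1$ convergence on any smaller domain.
Since $A$ is arbitrary, the convergence to (\ref{eq:limit}) holds in $C^1$.

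\medskip

\noindent{\it The impulse.}
It remains to find $y^+$. Completing the square, we have
$$
Q_{c_0}(z,\nu z+X)=u^2\zeta^2+\alpha X^2,\qquad \zeta=z+\beta X,
$$
where $\alpha=(1-c_0^2)/u^2>0$ and $\beta=(\nu-c_0)/u^2$. Differentiation in $X$ gives
$$
\int_\R W_{\phi_2}(z,\nu z+X)\,dz=-\int_\R\frac{u^2\beta\zeta+\alpha X}{(u^2\zeta^2+\alpha X^2)^{3/2}}\,d\zeta=-\frac2{uX}.
$$
The integral of $W_{\phi_1}+\nu W_{\phi_2}=dW/dz$ is zero. Therefore
$$
y^+-y^-=\frac{2}{\omega_1uX}(\nu,-1),\qquad 2\tau\big(v(y^+)-v(y^-)\big)=-\frac{\lambda^2}{X}.
$$

Now let the initial point be the point of the energy level with coordinates $(\xi,\eta)\in\calU$.
It depends smoothly on $(\xi,\eta,\delta)$ up to $\delta=0$, and $X=\lambda\eta$, $2\tau v(y^-)=\lambda(\eta-\xi)$.
The end point lies on the same level, and by (\ref{eq:limit}) its coordinates converge in $C^1$ to
$$
\frac{x^+-\tau v(y^+)}{\lambda}=\eta,\qquad
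\frac{x^++\tau v(y^+)}{\lambda}=\frac{X+2\tau v(y^-)-\lambda^2/X}{\lambda}=2\eta-\xi-\frac1\eta.
$$
This is the map (\ref{eq:P}).
\qed

\section{Proof of Theorem \ref{thm:2body}}
\label{sec:last}

We use the persistence of hyperbolic sets \cite[Theorem 18.2.1]{KH}:
if $\Lambda\subset\calU$ is a compact hyperbolic invariant set of an embedding $P$ of an open set $\calU$,
then every embedding sufficiently $C^1$-close to $P$ has a compact hyperbolic invariant set in $\calU$
on which it is topologically conjugate to $P|_\Lambda$.

Take the set $\Lambda$ from Theorem \ref{thm:map} and $\calU=\{1/4<|\xi|,|\eta|<2\}$.
The maps $P_\delta$ are embeddings, since they are defined by a flow between transverse sections.
By Theorem \ref{thm:limit}, there is $\delta_N>0$ such that for $0<\delta<\delta_N$ and all $(\sigma,E)\in N$
the map $P_\delta$ has a hyperbolic set $\Lambda_\delta\subset\calU$ on which it is conjugate to the shift on $S$.

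On the torus $\R^2/2\pi\Z^2$, the trajectories through $\Lambda_\delta$ stay $O(\delta)$-close to the simple closed curve
$\phi=(s,\nu s)$, whose period in $s$ is $2\pi n_1=4\tau$. So the Poincar\'e map of our section at $s=-\tau$ is $P_\delta^2$.
On the hyperbolic set $\Lambda_\delta$ it is conjugate to the square of the shift on $S$.
This is a topological Markov chain, whose symbols are pairs of signs, with entropy $2\ln\frac{1+\sqrt5}2>0$.
The statement about distances is contained in Theorem \ref{thm:limit}.

Finally, cover $K$ by finitely many neighborhoods $N$ and let $\eps_0$ be the smallest of the numbers $\delta_N^2$.
\qed

\medskip

The proof includes the value $\sigma=0$, for which (\ref{eq:H}) is the Hamiltonian
$\frac12|\bM_2|^2-\langle\be,\bM_2\rangle-\eps\cot\rho$ of the restricted problem in the rotating frame.
So it also gives \cite[Theorem 2]{Bol}. About the potential we used only that it is a smooth function of $\rho\in(0,\pi)$
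with an expansion (\ref{eq:V}). Hence $\cot\rho$ can be replaced by $F(\rho)/\rho$, where $F$ is any smooth function on $[0,\pi)$ with $F(0)=1$.

\end{document}
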